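\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dT}{\dim_{\mathrm{T}}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}

\title{Topological dimension of projections of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the orthogonal projections of Cantor sets in $\R^n$. Cobb asked in 1994 whether, given $n>m>k>0$, there is a Cantor set whose projection onto \emph{every} $m$-plane has topological dimension exactly $k$. We prove that the answer is always yes. More generally, we characterise the functions on the Grassmannian which arise as the topological dimension of the projections of a Cantor set, and we determine which constant values can be prescribed for different $m$ simultaneously. The examples are images of typical maps, in the sense of Baire category, in a suitable Banach space of continuous functions.

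We also answer a second question of Cobb, by showing that there is a Cantor set all of whose proper projections are cells.
\end{abstract}

\section{Introduction}

Let $G(n,m)$ be the compact space of $m$-dimensional linear subspaces of $\R^n$ and let $P_V$ denote the orthogonal projection onto a subspace $V$. Projections cannot increase Hausdorff dimension, but they can increase topological dimension. For example, the graph of a continuous map from the middle third Cantor set onto $[0,1]^k$ is a Cantor set which projects onto a cube. Cobb \cite{cobb} asked whether a prescribed increase can be achieved in all directions at once:
\begin{center}
\emph{Given $n>m>k>0$, is there a Cantor set $C\subseteq\R^n$ such that\\
$P_V(C)$ has topological dimension exactly $k$ for every $V\in G(n,m)$?}
\end{center}
Such sets are known to exist when $k=m-1$ and when $m=n-1$, see Subsection \ref{prelims}. To the best of our knowledge the other cases have remained open, the first being $(n,m,k)=(5,3,1)$.

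We give a positive answer for all $n$, $m$ and $k$. A single Cantor set serves for every $m$, and its Hausdorff dimension is $k$, the least possible value. We then allow the dimension to depend on $V$. It turns out that the only restriction is a descriptive one: the set of $V$ on which the dimension is at least a given integer must be $\mathcal{F}_\sigma$. By contrast, there are geometric restrictions relating different values of $m$, and we find all of them when the dimension depends only on $m$.

Our method comes from the work of Balka, Farkas, Fraser and Hyde \cite{BFFH} on typical continuous images. They showed that Baire category pushes the Hausdorff dimension of an image down until it meets a topological obstruction, so that the Hausdorff and topological dimensions agree. We apply this principle to a space of maps on the Cantor space in which linear constraints create one such obstruction for each direction. The obstructions are visible only after projecting. A single estimate for the Hausdorff dimension then bounds the topological dimensions of all the projections from above.

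\subsection{Projections, category and dimension} \label{prelims}

Here we fix notation, describe earlier work and collect the facts from dimension theory that we need. We write $\dT$ and $\dH$ for topological and Hausdorff dimension, with $\dT\emptyset=-1$, and $B^j$ for the closed unit ball of $\R^j$. A \emph{$j$-cell} is a space homeomorphic to $B^j$. A non-empty compact metric space has topological dimension zero precisely when it is totally disconnected, and it is a \emph{Cantor set} if in addition it has no isolated points.

Call a Cantor set $C\subseteq\R^n$ an \emph{$(n,m,k)$-set} if $\dT P_V(C)=k$ for all $V\in G(n,m)$. Antoine \cite{antoine} found a $(2,1,1)$-set, Borsuk \cite{borsuk} found $(n,m,m)$-sets, and Cobb \cite{cobb} constructed a $(3,2,1)$-set. Cobb's example was extended in two directions, in \cite{frolkina1} and \cite{BDM} respectively; see also \cite{frolkina2}.

\begin{thm}[Frolkina; Barov--Dijkstra--van der Meer]
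Let $n>m>k>0$. An $(n,m,k)$-set exists if $k=m-1$, and also if $m=n-1$.
\end{thm}

A subset of a complete metric space is \emph{residual} if it contains a dense $\mathcal{G}_\delta$ set, and a property which holds on a residual set is \emph{typical}. Frolkina \cite{frolkina3} proved that every projection of a typical Cantor set onto a non-zero subspace is again a Cantor set. So a category argument for Cobb's problem has to take place in a constrained space. Constrained spaces have been used before to find small sets containing many configurations, for instance by K\"orner \cite{korner} and by Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK}.

For a compact metric space $X$, let $C_n(X)$ be the Banach space of continuous maps $X\to\R^n$ with the supremum norm. We use the following part of \cite[Theorem 2.1]{BFFH}.

\begin{thm}[Balka--Farkas--Fraser--Hyde] \label{bffh}
If $X$ is an uncountable compact metric space, then a typical $g\in C_n(X)$ satisfies $\dH g(X)=\min\{n,\dT X\}$.
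\end{thm}

The following facts are classical, see \cite{engelking, HW}. Part (1) is due to Szpilrajn, and part (6) is a special case of Va\u{\i}n\v{s}te\u{\i}n's refinement of the Hurewicz theorem on maps which lower dimension \cite[Section 4.3]{engelking}.

\begin{prop} \label{facts}
Let $X$ be a non-empty compact metric space.
\begin{itemize}
\item[(1)] $\dT X\leq\dH X$.
\item[(2)] If a metric space is a countable union of compact sets $X_i$, then its topological dimension is $\sup_i\dT X_i$.
\item[(3)] If every map in some non-empty open subset of $C_j(X)$ has a zero, then $\dT X\geq j$.
\item[(4)] If $X\subseteq\R^d$, then $\dT X=d$ if and only if $X$ has non-empty interior.
\item[(5)] $\dT(X\times[0,1])=\dT X+1$.
\item[(6)] If every fibre of $p\in C_d(X)$ has topological dimension at most $1$, and $E=\{y:\dT p^{-1}(y)=1\}$, then $\dT X\leq\max\{\dT p(X),\,\dT E+1\}$.
\end{itemize}
\end{prop}

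\section{Results} \label{results}

We begin with the solution of Cobb's problem. All proofs are given in Section \ref{proofs}.

\begin{thm} \label{main}
For all integers $0\leq k<n$ there is a Cantor set $C\subseteq\R^n$ such that $\dH C=k$ and
\[
\dT P_V(C)=\dH P_V(C)=\min\{k,\dim V\}
\]
for every subspace $V\neq\R^n$. In particular, $C$ is an $(n,m,k)$-set whenever $k\leq m<n$.
\end{thm}

The next theorem describes all the possible behaviour on a fixed Grassmannian. It may be compared with Falconer's `digital sundial' \cite{falconer}, where almost all projections of a set are prescribed up to null sets. We prescribe only the dimension, but we do so in every direction.

\begin{thm} \label{functions}
Let $1\leq m<n$ and $D\colon G(n,m)\to\{0,\dots,m\}$. The following are equivalent:
\begin{itemize}
\item[(1)] there is a Cantor set $C\subseteq\R^n$ with $\dT P_V(C)=D(V)$ for all $V\in G(n,m)$;
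\item[(2)] the set $\{V:D(V)\geq k\}$ is $\mathcal{F}_\sigma$ for each $k\in\{1,\dots,m\}$.
\end{itemize}
When these hold, $C$ can be chosen with $\dH C=\max D$.
\end{thm}

Projections onto subspaces of different dimensions cannot be prescribed independently.

\begin{thm} \label{sequences}
Let $k_1,\dots,k_n$ be integers with $0\leq k_m\leq m$. There is a compact set $X\subseteq\R^n$ with $\dT P_V(X)=k_m$ for all $m$ and all $V\in G(n,m)$ if and only if
\begin{equation} \label{unimodal}
k_m\geq\min\{m,k_{m+1}\}\qquad\text{for } 1\leq m<n.
\end{equation}
If \eqref{unimodal} holds and $k_n=0$, then $X$ can be chosen to be a Cantor set.
\end{thm}

Thus the admissible sequences are those which begin $1,2,\dots,p$ for some $p\geq0$, never exceed $p$, and are non-increasing from then on.

The examples in these three theorems come from one statement about typical maps. Fix $1\leq k\leq m<n$ and a non-empty compact set $A\subseteq G(n,m)$. Let $Z$ be the Cantor space and let $K=Z\times Z$. Every non-empty compact metric space is a continuous image of $Z$, so we may fix continuous surjections
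\[
Z\ni z\mapsto V_z\in A\qquad\text{and}\qquad q\colon Z\to[0,1]^k.
\]
Define
\[
\X=\left\{f\in C_n(K): P_{V_z}f(z,t)=P_{V_z}f(z,t')\text{ whenever } q(t)=q(t')\right\}.
\]
This is a closed linear subspace of $C_n(K)$. The constraint says that projecting onto $V_z$ glues the image of the slice $\{z\}\times Z$ into a continuous image of $[0,1]^k$.

\begin{thm} \label{typical}
For a typical $f\in\X$, the set $C=f(K)$ has the following properties:
\begin{itemize}
\item[(1)] $C$ is a Cantor set and $\dH C=k$;
\item[(2)] $\dT P_W(C)=\dH P_W(C)=\min\{k,\dim W\}$ for every subspace $W$ contained in a member of $A$;
\item[(3)] $\dT P_W(C)=0$ for every subspace $W\notin A$ with $\dim W\geq m$.
\end{itemize}
\end{thm}

Theorems \ref{typical} and \ref{main} are proved in Subsection \ref{pfmain}, and Theorems \ref{functions} and \ref{sequences} in Subsections \ref{pffunctions} and \ref{pfsequences}.

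In \cite{BFFH} the Hausdorff dimension is bounded by way of the lower box dimension. That route is not available here. If $C$ is an $(n,m,k)$-set with $k>0$, then no $P_V$ with $V\in G(n,m)$ is injective on $C$. By the standard estimate \cite[Lemma 3.11]{mattila} this forces $\dH(C-C)\geq m$, so the lower box dimension of $C$ is at least $m/2$. Different parts of our sets will instead be small at different scales, as in Kan's example of a set of Hausdorff dimension zero with no injective proper projection \cite[Appendix]{SYC}.

Cobb \cite{cobb} also asked whether all projections of a Cantor set can be connected, or even cells. Frolkina \cite{frolkina2} obtained connected projections from Antoine's necklaces in $\R^3$. For $n\geq3$ the projections onto hyperplanes cannot all be convex bodies \cite{cobb, DGW}, and we know of no earlier example in which they are all cells.

\begin{thm} \label{cells}
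For every $n\geq2$ there is a Cantor set $C\subseteq\R^n$ such that $P_V(C)$ is an $m$-cell for all $1\leq m<n$ and all $V\in G(n,m)$.
\end{thm}

This is proved in Subsection \ref{pfcells} by a separate category argument.

\section{Proofs} \label{proofs}

\subsection{Typical properties of maps in $\X$} \label{lemmas}

Let $Y=Z\times[0,1]^k$, so that $\dT Y=k$. The space $\X$ contains two kinds of maps which we use as perturbations. First, each $g\in C_n(Y)$ gives a map $\hat g\in\X$ defined by $\hat g(z,t)=g(z,q(t))$. Second, $\X$ contains every \emph{vertical} map, by which we mean an $h\in C_n(K)$ with $h(z,t)\in V_z^\perp$ for all $(z,t)$. Every $f\in\X$ can be written as
\begin{equation} \label{split}
f=\hat g+h\qquad\text{with $g\in C_n(Y)$ and $h$ vertical.}
\end{equation}
Indeed, the formula $g(z,q(t))=P_{V_z}f(z,t)$ defines a map on $Y$, and this map is continuous because $(z,t)\mapsto(z,q(t))$ is a quotient map.

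\begin{lma} \label{upper}
The set
\[
\mathcal{R}_1=\{f\in\X:\dH f(K)\leq k\}
\]
is residual.
\end{lma}

\begin{proof}
(i) \emph{$\mathcal{R}_1$ is $\mathcal{G}_\delta$.} A map $f\in\X$ lies in $\mathcal{R}_1$ if and only if, for every $j\geq1$, the set $f(K)$ is covered by finitely many open sets $O_i\subseteq\R^n$ with $\sum_i(\operatorname{diam}O_i)^{k+1/j}<1/j$. For each $j$ this is an open condition on $f$.

(ii) \emph{$\mathcal{R}_1$ is dense.} Let $f=\hat g+h$ be as in \eqref{split} and let $\eps>0$. Choose a locally constant map $v\colon K\to\R^n$ with $\|v-h\|_\infty<\eps$, and let $v_1,\dots,v_r$ be its values. The map $h'(z,t)=P_{V_z^\perp}v(z,t)$ is vertical and $\|h'-h\|_\infty<\eps$. Define $u_1,\dots,u_r\in C_n(Y)$ by $u_i(z,s)=P_{V_z^\perp}v_i$.

By Theorem \ref{bffh}, the set $\mathcal{R}$ of maps in $C_n(Y)$ whose image has Hausdorff dimension $k$ is residual. Translations are homeomorphisms of $C_n(Y)$, so $\bigcap_{i=1}^r(\mathcal{R}-u_i)$ is residual too. Choose $g'$ in this intersection with $\|g'-g\|_\infty<\eps$. Then $f'=\widehat{g'}+h'\in\X$ is within $2\eps$ of $f$, and
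\[
f'(K)\subseteq\bigcup_{i=1}^r(g'+u_i)(Y).
\]
Each set on the right has Hausdorff dimension $k$, so $f'\in\mathcal{R}_1$.
\end{proof}

\begin{lma} \label{lower}
Let $\mathcal{R}_2$ be the set of $f\in\X$ such that $\dT P_Wf(K)\geq\min\{k,\dim W\}$ for every subspace $W$ contained in a member of $A$. Then $\mathcal{R}_2$ has dense interior.
\end{lma}

\begin{proof}
We may ignore $W=\{0\}$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For each injection $\sigma\colon\{1,\dots,k\}\to\{1,\dots,n\}$, define $E_\sigma\colon\R^k\to\R^n$ by $E_\sigma x=\sum_ix_ie_{\sigma(i)}$. For $j\leq k$ we regard $\R^j$ as the span of the first $j$ coordinate vectors of $\R^k$. The vectors $P_We_i$ span $W$, so some $P_WE_\sigma$ is injective on $\R^j$, where $j=\min\{k,\dim W\}$. By compactness of the Grassmannians, there is $c>0$ such that every $W\neq\{0\}$ admits a $\sigma$ with
\begin{equation} \label{sigma}
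|P_WE_\sigma x|\geq c|x|\qquad\text{for all }x\in\R^j.
\end{equation}

Let $f=\hat g+h$ be as in \eqref{split} and let $\eps>0$. Choose a small cube $Q\subseteq[0,1]^k$ and $s_0\in Q$ such that $|g(z,s)-g(z,s_0)|\leq\eps$ on $Z\times Q$. Choose embeddings $\psi_\sigma\colon B^k\to Q$ with pairwise disjoint images. By Tietze's theorem there is $g'\in C_n(Y)$ with $\|g'-g\|_\infty\leq2\eps$ and
\[
g'(z,\psi_\sigma(x))=g(z,s_0)+\eps E_\sigma x\qquad\text{for all $z$, $\sigma$ and $x\in B^k$.}
\]
Put $f'=\widehat{g'}+h$. It is enough to show that every $f''\in\X$ with $\|f''-f'\|_\infty<c\eps/2$ belongs to $\mathcal{R}_2$.

Suppose that $\{0\}\neq W\subseteq V_z$. Take $j$ and $\sigma$ as in \eqref{sigma} and put $X=P_Wf''(K)$. Since $f''\in\X$ and $P_W=P_WP_{V_z}$, there is a continuous map $\gamma\colon[0,1]^k\to X$ with $\gamma(q(t))=P_Wf''(z,t)$. Since $P_Wh(z,t)=0$, we have
\[
|\gamma(s)-P_Wg'(z,s)|<c\eps/2\qquad\text{for all }s\in[0,1]^k.
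\]
By \eqref{sigma} there is a linear map $R\colon W\to\R^j$ with $\|R\|\leq1/c$ and $RP_WE_\sigma x=x$ for $x\in\R^j$. Define $\alpha\colon B^j\to X$ and $\beta\in C_j(X)$ by
\[
\alpha(x)=\gamma(\psi_\sigma(x)),\qquad\beta(y)=\eps^{-1}R\big(y-P_Wg(z,s_0)\big).
\]
Then $|\beta(\alpha(x))-x|<1/2$ on $B^j$. If $\beta'\in C_j(X)$ and $\|\beta'-\beta\|_\infty<1/2$, then $x\mapsto x-\beta'(\alpha(x))$ maps $B^j$ into itself. By Brouwer's theorem it has a fixed point, so $\beta'$ has a zero. Proposition \ref{facts}(3) now gives $\dT X\geq j$.
\end{proof}

We next show that the remaining projections onto subspaces of dimension at least $m$ are typically totally disconnected. We use a periodic family of tiles, in the spirit of the `Venetian blind' construction, see \cite{falconer}. Their projections cover $V$ but are uniformly separated in $W$.

\begin{lma} \label{tiles}
Let $V_0\in G(n,m)$ and $W_0\in G(n,l)$, where $m\leq l\leq n$ and $W_0\neq V_0$. There are open neighbourhoods $\mathcal{V}$ of $V_0$ and $\mathcal{W}$ of $W_0$, linear maps $L,M\colon\R^m\to\R^n$, constants $c,d>0$, and translates $T_a$ of $M([-1,1]^m)$ indexed by $a\in\mathbb{Z}^m$, such that for all $V\in\mathcal{V}$ and $W\in\mathcal{W}$:
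\begin{itemize}
\item[(1)] $P_VL$ and $P_VM$ are isomorphisms from $\R^m$ onto $V$;
\item[(2)] every point of $T_a$ is within distance $d$ of $La$;
\item[(3)] if $|x-a|_\infty\leq2/3$, then $Lx+V^\perp$ meets $T_a$ in exactly one point, which depends continuously on $(x,V)$;
\item[(4)] $\operatorname{dist}(P_W(T_a),P_W(T_{a'}))\geq c$ whenever $a\neq a'$.
\end{itemize}
\end{lma}

\begin{proof}
Since $W_0\not\subseteq V_0$, there are $e\in W_0$ and a unit vector $u\in V_0^\perp$ with $e\cdot u=1$. As $\R^n=e^\perp+\R u$, we have $P_{V_0}(e^\perp)=V_0$. Also $P_{W_0}(e^\perp)$ contains $W_0\cap e^\perp$, which has dimension at least $m-1$. Hence, for almost every choice of $b_1,\dots,b_m\in e^\perp$, the vectors $P_{V_0}b_1,\dots,P_{V_0}b_m$ are linearly independent, and so are $P_{W_0}b_2,\dots,P_{W_0}b_m$. Fix such a choice and put
\[
Mx=\sum_{i=1}^mx_ib_i,\qquad Lx=Mx+x_1u,\qquad d=1+\sum_{i=1}^m|b_i|.
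\]
Then $P_{V_0}L=P_{V_0}M$ is an isomorphism, which gives (1) for $V$ near $V_0$.

The map $P_{W_0}L$ is injective. Indeed, if $P_{W_0}Lx=0$, then $x_1=e\cdot Lx=0$, and hence $x=0$ by the choice of $b_2,\dots,b_m$. So there is a positive integer $N$ such that, for all $W$ near $W_0$,
\begin{equation} \label{far}
|P_WLx|\geq2d+1\qquad\text{whenever }|x|_\infty\geq N.
\end{equation}
Choose $\theta\colon\mathbb{Z}^m\to N^{-m}\mathbb{Z}\cap[0,1)$ such that $\theta(a)=\theta(a')$ if and only if $a-a'\in N\mathbb{Z}^m$. Define
\[
p_a=La+\theta(a)u,\qquad T_a=p_a+M([-1,1]^m).
\]
Property (2) is immediate.

By (1), the affine spaces $Lx+V^\perp$ and $p_a+M(\R^m)$ meet in the single point $p_a+M\xi$, where
\[
\xi=(P_VM)^{-1}P_V(Lx-p_a).
\]
For $V=V_0$ we have $\xi=x-a$. The vectors $Lx-p_a$ with $|x-a|_\infty\leq2/3$ are uniformly bounded, and the linear map $(P_VM)^{-1}P_V$ depends continuously on $V$. Thus $|\xi|_\infty\leq1$ for all such $x$ and $a$ if $V$ is close enough to $V_0$. This proves (3).

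For (4), let $y\in T_a$ and $y'\in T_{a'}$ with $a\neq a'$. If $|a-a'|_\infty\geq N$, then $|P_W(y-y')|\geq1$ by (2) and \eqref{far}. Otherwise $\theta(a)\neq\theta(a')$, so
\[
e\cdot(y-y')=a_1-a_1'+\theta(a)-\theta(a')
\]
is a non-zero integer multiple of $N^{-m}$. Therefore $|P_{W_0}(y-y')|\geq N^{-m}/|e|$. In this case $|y-y'|$ is bounded independently of $a$ and $a'$. Hence $|P_W(y-y')|\geq N^{-m}/(2|e|)$ for all $W$ in a fixed neighbourhood of $W_0$.
\end{proof}

We need to measure disconnectedness uniformly over a non-empty family $\mathcal{W}$ of subspaces. An \emph{$\eta$-chain} is a finite sequence $y_0,\dots,y_p$ with $|y_i-y_{i-1}|<\eta$ for all $i$, and its \emph{span} is $|y_p-y_0|$. For a non-empty compact set $X\subseteq\R^n$, let $\omega_\eta(X)$ be the supremum of the spans of all $\eta$-chains in $P_W(X)$, over all $W\in\mathcal{W}$. Put
\[
\omega(X)=\inf_{\eta>0}\omega_\eta(X).
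\]
Any two points of a connected set are joined in it by an $\eta$-chain. So if $\omega(X)=0$, then $P_W(X)$ is totally disconnected for every $W\in\mathcal{W}$.

\begin{lma} \label{chains}
If $\omega(X)<\eps$, then there is $\rho>0$ such that for every non-empty compact $X'\subseteq\R^n$:
\begin{itemize}
\item[(1)] if $X'$ lies in the $\rho$-neighbourhood of $X$, then $\omega(X')<\eps$;
\item[(2)] if $\omega(X')<\rho$, then $\omega(X\cup X')<\eps$.
\end{itemize}
\end{lma}

\begin{proof}
Choose $\rho>0$ with $\omega_{3\rho}(X)+4\rho<\eps$. In case (1), each $\rho$-chain in $P_W(X')$ is termwise within $\rho$ of a $3\rho$-chain in $P_W(X)$. Hence $\omega(X')\leq\omega_{3\rho}(X)+2\rho$.

In case (2), choose $\eta<\rho$ with $\omega_\eta(X')<\rho$ and consider an $\eta$-chain in $P_W(X\cup X')$. Each maximal run of consecutive terms outside $P_W(X)$ has span less than $\rho$. If such a run is the whole chain, we are done. Otherwise, deleting these runs leaves a $3\rho$-chain in $P_W(X)$ whose endpoints are within $2\rho$ of the original endpoints. Hence $\omega(X\cup X')\leq\omega_{3\rho}(X)+4\rho$.
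\end{proof}

\begin{lma} \label{local}
Let $\mathcal{V}$ and $\mathcal{W}$ be as in Lemma \ref{tiles}, and let $U\subseteq K$ be a non-empty clopen set with $V_z\in\mathcal{V}$ for all $(z,t)\in U$. Then a typical $f\in\X$ satisfies $\dT P_Wf(U)=0$ for all $W\in\mathcal{W}$.
\end{lma}

\begin{proof}
For $\eps>0$, the set $\{f\in\X:\omega(f(U))<\eps\}$ is open by Lemma \ref{chains}(1). It suffices to prove that it is dense. Given $f\in\X$, we make two small changes on $U$ and leave $f$ unchanged elsewhere. Each change adds a vertical map, so we remain in $\X$.

First we move the image into finitely many parallel planes. Let $H=L(\R^m)$. For $V\in\mathcal{V}$, let $\pi_V=L(P_VL)^{-1}P_V$ be the linear projection onto $H$ along $V^\perp$. Partition $U$ into non-empty clopen sets $U_1,\dots,U_r$, choose $y_i\in f(U_i)$, and put
\[
f_1(z,t)=y_i+\pi_{V_z}\big(f(z,t)-y_i\big)\qquad\text{for }(z,t)\in U_i.
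\]
Then $f_1-f$ is vertical and $f_1(U_i)\subseteq y_i+H$. The norms $\|\pi_{V_z}\|$ are bounded on the compact set $U$. So by taking the partition fine enough we can make $\|f_1-f\|_\infty$ as small as we wish.

Next we move each $f_1(U_i)$ onto a scaled copy of the tiles. Given $\delta_i>0$, write $f_1(z,t)=y_i+\delta_iLx(z,t)$ on $U_i$, where $x\colon U_i\to\R^m$ is continuous. Since $U_i$ is compact and zero-dimensional, there is a locally constant map $a\colon U_i\to\mathbb{Z}^m$ with $|x(z,t)-a(z,t)|_\infty<2/3$. Let $w(z,t)$ be the point where $Lx(z,t)+V_z^\perp$ meets $T_{a(z,t)}$, and put
\[
f_2(z,t)=y_i+\delta_iw(z,t)\qquad\text{for }(z,t)\in U_i.
\]
By Lemma \ref{tiles}(2) and (3), the map $f_2-f_1$ is continuous and vertical, and its norm on $U_i$ is at most $\delta_i(d+\sqrt m\,\|L\|)$. By Lemma \ref{tiles}(4), a $c\delta_i$-chain in $P_Wf_2(U_i)$ stays within the projection of one scaled tile. Therefore
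\[
\omega(f_2(U_i))\leq2d\delta_i.
\]
Now choose $\delta_1,\dots,\delta_r$ in this order. By Lemma \ref{chains}(2), if each is sufficiently small given its predecessors, then $\omega(f_2(U_1\cup\dots\cup U_i))<\eps$ for every $i$. Thus $\omega(f_2(U))<\eps$, with $f_2$ as close to $f$ as we wish.
\end{proof}

\begin{lma} \label{zero}
Let $\mathcal{R}_3$ be the set of $f\in\X$ such that $\dT P_Wf(K)=0$ for every subspace $W\notin A$ with $\dim W\geq m$. Then $\mathcal{R}_3$ is residual.
\end{lma}

\begin{proof}
Fix $l\geq m$ and $W_0\in G(n,l)\setminus A$, and apply Lemma \ref{tiles} to each $V_0\in A$. By compactness, we obtain finitely many pairs $(\mathcal{V}_i,\mathcal{W}_i)$ and a partition of $Z$ into non-empty clopen sets $Z_i$ with $V_z\in\mathcal{V}_i$ for $z\in Z_i$. Apply Lemma \ref{local} to each set $Z_i\times Z$. By Proposition \ref{facts}(2), a typical $f$ satisfies $\dT P_Wf(K)=0$ for all $W$ in the neighbourhood $\bigcap_i\mathcal{W}_i$ of $W_0$. Countably many such neighbourhoods cover $G(n,l)\setminus A$, and there are finitely many values of $l$.
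\end{proof}

\subsection{Proofs of Theorems \ref{typical} and \ref{main}} \label{pfmain}

\begin{proof}[Proof of Theorem \ref{typical}]
Let $U\subseteq K$ be non-empty and clopen. The maps in $\X$ which are constant on $U$ form a closed linear subspace. It omits the map $(z,t)\mapsto\iota(z)$, where $\iota\colon Z\to\R^n$ is an embedding, so it is nowhere dense. There are countably many such sets $U$. Hence the set $\mathcal{R}_4$ of maps which are constant on no non-empty open set is residual.

By Lemmas \ref{upper}, \ref{lower} and \ref{zero}, a typical $f$ lies in $\mathcal{R}_1\cap\mathcal{R}_2\cap\mathcal{R}_3\cap\mathcal{R}_4$. Let $C=f(K)$ for such an $f$. Property (3) holds since $f\in\mathcal{R}_3$. If $W$ is contained in a member of $A$, then
\[
\min\{k,\dim W\}\leq\dT P_W(C)\leq\dH P_W(C)\leq\min\{\dH C,\dim W\}.
\]
As $\dH C\leq k$, this proves (2), and taking $W\in A$ gives $\dH C=k$. Taking $W=\R^n$ in (3) gives $\dT C=0$. Finally, $C$ has no isolated point, because the preimage of such a point would be a non-empty open set on which $f$ is constant. This proves (1).
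\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k=0$, any Cantor set of Hausdorff dimension zero will do. For $k\geq1$, apply Theorem \ref{typical} with $m=n-1$ and $A=G(n,n-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{functions}} \label{pffunctions}

\begin{proof}
Suppose that (1) holds. A compact set in $\R^n$ has topological dimension less than $k$ if and only if, for every $j$, it is covered by finitely many open subsets of $\R^n$ of diameter less than $1/j$, no $k+1$ of which have a common point. An open cover of $P_V(C)$ also covers $P_W(C)$ for all $W$ near $V$. So $\{V:D(V)<k\}$ is $\mathcal{G}_\delta$, which is (2).

Suppose that (2) holds, and write $\{V:D(V)\geq k\}=\bigcup_jA_{k,j}$ with each $A_{k,j}$ compact. For each non-empty $A_{k,j}$, Theorem \ref{typical} gives a Cantor set of Hausdorff dimension $k$ whose projection onto $V\in G(n,m)$ has topological dimension $k$ if $V\in A_{k,j}$, and $0$ otherwise. List these sets, together with one Cantor set of Hausdorff dimension zero, as an infinite sequence $C_1,C_2,\dots$, allowing repetitions. Scaling does not change any of these dimensions, so we may assume that $C_i\subseteq i^{-1}B^n$. Then
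\[
C=\{0\}\cup\bigcup_{i=1}^\infty C_i
\]
is compact, has no isolated points, and satisfies $\dH C=\max D$. By Proposition \ref{facts}(2), it is a Cantor set and $\dT P_V(C)=\sup_i\dT P_V(C_i)=D(V)$ for every $V\in G(n,m)$.
\end{proof}

\subsection{Proof of Theorem \ref{sequences}} \label{pfsequences}

Necessity rests on the following lemma. It is a relative of the classical fact that a $k$-dimensional compact set has a $k$-dimensional projection onto some coordinate $k$-plane, see \cite{mardesic}.

\begin{lma} \label{drop}
If $X\subseteq\R^{m+1}$ is non-empty and compact, then $\dT P_W(X)\geq\min\{m,\dT X\}$ for some $W\in G(m+1,m)$.
\end{lma}

\begin{proof}
Let $k=\dT X$. The case $k=0$ is trivial and the case $k=m+1$ follows from Proposition \ref{facts}(4). Suppose that $1\leq k\leq m$ and that every projection of $X$ onto a hyperplane has topological dimension less than $k$.

Let $X'\subseteq X$ be compact with $\dT X'=k$, and let $e$ be a unit vector. For each non-degenerate compact interval $J$ with rational endpoints, consider the compact set
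\[
E_J=\{y\in e^\perp:y+Je\subseteq X'\}.
\]
The fibre of $P_{e^\perp}|_{X'}$ over $y$ is one-dimensional exactly when $y\in\bigcup_JE_J$. By Proposition \ref{facts}(6) and (2), some $E_J$ has topological dimension at least $k-1$. Let $J'$ be the left half of $J$, let $\eps$ be the length of $J'$, and put $X''=E_J+J'e$. Then $X''+[0,\eps]e\subseteq X'$, and $\dT X''=k$ by Proposition \ref{facts}(5).

Starting from $X_0=X$, apply this to the coordinate vectors in turn. We obtain non-empty compact sets $X_i$ and numbers $\eps_i>0$ with $X_i+[0,\eps_i]e_i\subseteq X_{i-1}$ for $1\leq i\leq m+1$. Hence $X$ contains a translate of $\prod_{i=1}^{m+1}[0,\eps_i]$, which contradicts $k\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequences}]
If $X$ exists, then \eqref{unimodal} follows by applying Lemma \ref{drop} to $P_V(X)\subseteq V$ for any $V\in G(n,m+1)$.

Conversely, assume \eqref{unimodal}. By induction, $k_l\geq\min\{l,k_m\}$ whenever $l\leq m$. Define $X_1,\dots,X_n$ as follows.
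\begin{itemize}
\item If $k_m=0$, let $X_m$ be a Cantor set of Hausdorff dimension zero.
\item If $k_m\geq1$ and $m<n$, let $X_m$ be given by Theorem \ref{typical} with $k=k_m$ and $A=G(n,m)$.
\item If $k_n\geq1$, let $X_n$ be the union of the $k_n$-dimensional faces of $[0,1]^n$.
\end{itemize}
In each case, for $W\in G(n,l)$, the topological dimension of $P_W(X_m)$ is $\min\{l,k_m\}$ if $l\leq m$, and $0$ if $l>m$. So $X=X_1\cup\dots\cup X_n$ satisfies
\[
\dT P_W(X)=\max_{m\geq l}\min\{l,k_m\}=k_l.
\]
If $k_n=0$, then $X$ is a finite union of Cantor sets, and hence a Cantor set.
\end{proof}

\subsection{Proof of Theorem \ref{cells}} \label{pfcells}

We use the existence of uniformly discrete dense forests, proved by Solomon and Weiss \cite{SW}. After scaling, their result gives a set $F\subseteq\R^n$ whose points are at least $3$ apart, such that for each $\eta>0$ there is $\ell(\eta)<\infty$ for which every line segment of length $\ell(\eta)$ passes within distance $\eta$ of a point of $F$.

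Call a non-empty compact subset $E$ of a subspace $V$ \emph{starlike} if it contains every segment joining a point of $E$ to a point of $B^n\cap V$. The gauge $p(x)=\inf\{t>0:x\in tE\}$ of such a set satisfies $p(x+y)\leq p(x)+|y|$, so it is continuous. Hence $E=\{p\leq1\}$ is radially homeomorphic to $B^n\cap V$.

Let $\mathcal{S}$ be the family of non-empty compact sets $X\subseteq\R^n$ such that $P_V(X)$ is starlike in $V$ for all $V\in G(n,n-1)$. The projections of such an $X$ onto smaller subspaces are then starlike too. The family $\mathcal{S}$ contains $B^n$ and is closed in the Hausdorff metric, so it is a non-empty complete metric space.

\begin{lma} \label{star}
A typical $X\in\mathcal{S}$ is totally disconnected.
\end{lma}

\begin{proof}
Being covered by finitely many disjoint open sets of diameter less than $1/j$ is an open condition. So it is enough to approximate any $X\in\mathcal{S}$ by members of $\mathcal{S}$ which are finite disjoint unions of arbitrarily small closed balls.

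Let $0<\eps<1$ and $X'=X+\eps B^n$. Then $X'\in\mathcal{S}$. Choose $R$ with $X'\subseteq RB^n$ and then $\eta>0$ with $\sqrt\eta\,\big(3+(R+1)^2/2\big)<\eps$. For small $\delta\in(0,1)$ put
\[
S=\delta F\cap X',\qquad X''=S+\delta B^n.
\]
Thus $X''$ is a finite disjoint union of closed balls of radius $\delta$.

Let $V\in G(n,n-1)$, $x\in X$ and $y\in P_V(x+\eps B^n)$. Choose $y'\in V$ with $|y'-y|\leq2\eta\delta$ and $|y'-P_Vx|\leq\eps-2\eta\delta$. If $\delta$ is small enough in terms of $\eps$ and $\eta$, then the line $y'+V^\perp$ meets $x+(\eps-\eta\delta)B^n$ in a segment of length at least $2\sqrt{\eps\eta\delta}\geq\delta\ell(\eta)$. Some point of $\delta F$ is within $\eta\delta$ of this segment, and that point lies in $x+\eps B^n$. It follows that the Hausdorff distance between $S$ and $X$ is at most $\eps$, and that
\begin{equation} \label{net}
\text{every point of $P_V(X')$ is within $3\eta\delta$ of $P_V(S)$.}
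\end{equation}

Now let $y$ be a boundary point of $E=P_V(X'')$ relative to $V$. Then $\operatorname{dist}(y,P_V(S))=\delta$, so $y=s+\delta\nu$ for some $s\in P_V(S)$ and some unit vector $\nu\in V$. By \eqref{net}, the distance from $y$ to $P_V(X')$ is at least $(1-3\eta)\delta$. Since $P_V(X')$ is starlike, it contains $s+\sqrt\eta\,\delta(\nu-s)$. Therefore
\[
1-6\eta\leq|\nu-\sqrt\eta\,(\nu-s)|^2\leq1-2\sqrt\eta\,(1-\nu\cdot s)+\eta(R+1)^2,
\]
and the choice of $\eta$ gives $\nu\cdot s>1-\eps$. For any $b\in(1-\eps)B^n\cap V$ we thus have $\nu\cdot(b-y)<0$. So the segment from $y$ to $b$ begins by entering the ball $s+\delta(B^n\cap V)\subseteq E$.

This holds at every boundary point, so a segment from a point of $E$ to $b$ can never leave $E$. Hence $(1-\eps)^{-1}X''\in\mathcal{S}$. This set is as close to $X$ as we wish when $\eps$ and $\delta$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
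By Lemma \ref{star} there is a totally disconnected $X\in\mathcal{S}$. It is uncountable, so by the Cantor--Bendixson theorem it is the union of a Cantor set $C$ and a countable set. Let $V\in G(n,m)$ with $1\leq m<n$. The compact set $P_V(C)$ contains all but countably many points of the $m$-cell $P_V(X)$, and therefore equals it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{antoine} L. Antoine, Sur les voisinages de deux figures hom\'eomorphes, \emph{Fund. Math.} \textbf{5} (1924), 265--287.

\bibitem{BFFH} R. Balka, \'A. Farkas, J. M. Fraser and J. T. Hyde, Dimension and measure for generic continuous images, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 389--404.

\bibitem{BDM} S. Barov, J. J. Dijkstra and M. van der Meer, On Cantor sets with shadows of prescribed dimension, \emph{Topology Appl.} \textbf{159} (2012), 2736--2742.

\bibitem{borsuk} K. Borsuk, An example of a simple arc in space whose projection in every plane has interior points, \emph{Fund. Math.} \textbf{34} (1947), 272--277.

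\bibitem{CCHK} A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, Small unions of affine subspaces and skeletons via Baire category, \emph{Adv. Math.} \textbf{328} (2018), 801--821.

\bibitem{cobb} J. Cobb, Raising dimension under all projections, \emph{Fund. Math.} \textbf{144} (1994), 119--128.

\bibitem{DGW} J. J. Dijkstra, T. L. Goodsell and D. G. Wright, On compacta with convex projections, \emph{Topology Appl.} \textbf{94} (1999), 67--74.

\bibitem{engelking} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{falconer} K. J. Falconer, Sets with prescribed projections and Nikodym sets, \emph{Proc. London Math. Soc.} (3) \textbf{53} (1986), 48--64.

\bibitem{frolkina1} O. Frolkina, A Cantor set in $\R^d$ with ``large'' projections, \emph{Topology Appl.} \textbf{157} (2010), 745--751.

\bibitem{frolkina2} O. Frolkina, Cantor sets with high-dimensional projections, \emph{Topology Appl.} \textbf{275} (2020), 107020.

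\bibitem{frolkina3} O. Frolkina, All projections of a typical Cantor set are Cantor sets, \emph{Topology Appl.} \textbf{281} (2020), 107192.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{korner} T. W. K\"orner, Besicovitch via Baire, \emph{Studia Math.} \textbf{158} (2003), 65--78.

\bibitem{mardesic} S. Marde\v{s}i\'c, Compact subsets of $\R^n$ and dimension of their projections, \emph{Proc. Amer. Math. Soc.} \textbf{41} (1973), 631--633.

\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, Embedology, \emph{J. Statist. Phys.} \textbf{65} (1991), 579--616.

\bibitem{SW} Y. Solomon and B. Weiss, Dense forests and Danzer sets, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{49} (2016), 1053--1074.

\end{thebibliography}

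\end{document}
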